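# Rigidification of cubical (∞,n)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Livernet and Saadia associated to every cubical set a simplicial category built from weak Bruhat orders, and proved that this functor $\mathfrak C^\square$ is a Quillen equivalence between two models of $(\infty,1)$-categories. We extend their theorem to $(\infty,n)$-categories for all $1\le n\le\omega$. An explicit marking on the nerves of the weak orders lifts $\mathfrak C^\square$ to a functor $\mathfrak C^+$ from cubical sets marked in dimensions at least 2 to categories enriched in marked simplicial sets. We prove that $\mathfrak C^+$ is a Quillen equivalence between a model structure for $n$-trivial saturated comical sets and the model structure for categories enriched in $(n-1)$-trivial saturated complicial sets. Along the way, the marked weak order is shown to be a complicial model for the hom $\omega$-category of the lax cube, up to a duality.

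## Introduction

A rigidification functor replaces a higher category whose composites exist only up to homotopy by an enriched category, in which 1-morphisms compose strictly. The basic example is the left adjoint of the homotopy coherent nerve. It is a Quillen equivalence by work of Joyal and Lurie [Lu09a], and Dugger and Spivak [DS11] described it by means of necklaces. It has been extended to higher dimensions in several ways. Lurie [Lu09b] treats $(\infty,2)$-categories using scaled simplicial sets. Verity [Ve07] marks the mapping spaces of the rigidified simplices, and obtains a nerve sending categories enriched in complicial sets to complicial sets. Moser, Rasekh and Rovelli [MRR24] construct a coherent nerve for categories enriched in $\Theta_{n-1}$-spaces and prove that it is a Quillen equivalence.

On the cubical side, Doherty, Kapulkin, Lindsey and Sattler [DKLS] introduced cubical quasi-categories. Curien, Livernet and Saadia [CLS] then constructed a direct rigidification $\mathfrak C^\square$ and proved that it is a Quillen equivalence onto simplicial categories. The mapping spaces of $\mathfrak C^\square(\square^m)$ are nerves of weak orders on symmetric groups. The cubical models of $(\infty,n)$-categories are the comical sets of Campion, Kapulkin and Maehara [CKM]. They are equivalent to complicial sets by [DKM, Do22], and complicial sets model $(\infty,n)$-categories by a theorem of Loubaton [Lo23].

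We show here that the simplicial categories of [CLS] already suffice for $(\infty,n)$-categories, once they are suitably marked. A $k$-simplex of the nerve of the weak order is a chain of permutations $w_0\le\dots\le w_k$. We mark it unless there are letters
$$a_0>a_1>\dots>a_k$$
such that $a_{j-1}$ and $a_j$ change their relative order between $w_{j-1}$ and $w_j$, for every $j$. This rule defines a functor $\mathfrak C^+$ lifting $\mathfrak C^\square$. Our main result, Theorem 4.3.1, says that **$\mathfrak C^+$ is a Quillen equivalence of models of $(\infty,n)$-categories for every $1\le n\le\omega$**, for cubes with negative connections or without connections. The main theorem of [CLS] is the case $n=1$.

As in [CLS], the two homotopy theories were already known to be equivalent, and the proof uses this. What is new is that this explicit functor is a Quillen equivalence. To our knowledge, no direct Quillen equivalence from a cubical model to categories enriched in complicial sets has been given for $n\ge3$.

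For $n=1$ it is enough to know that certain mapping spaces are contractible. In general we must identify them, which takes two combinatorial results. The first is a positive chain map from the nerve of the weak order to the chains of the cube, which Steiner's theory [St04] turns into a functor to the lax cube. It is related in spirit to the link between cubes and higher Bruhat orders proposed by Kapranov and Voevodsky [KV91]. The second says that the marked weak order is obtained from its boundary by complicial horn fillings and a single free cell. Theorems of Maehara [Ma23] and Campion [Ca23] then show that the functor to the lax cube is an equivalence.

**Plan of the paper.** Section 1 states the results that we quote. Section 2 constructs the chain map. In Section 3 we define $\mathfrak C^+$ and compute it on cubes, and in Section 4 we prove the main theorem. Appendix A contains the categorical lemmas and Appendix B the combinatorial ones.

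## 1. Background and notation

Throughout, $\square$ is either the cube category of [CLS], generated by faces, degeneracies and negative (that is, max) connections, or its subcategory without connections. We write $\underline m=\{1,\dots,m\}$ and identify the vertices of $\square^m$ with the subsets of $\underline m$. We set $\omega-1=\omega$.

### 1.1. Strict and weak ω-categories

An *augmented directed complex* [St04] is a non-negatively graded augmented chain complex $A$ with a submonoid of *positive* chains in each degree. When a basis is given, these are the non-negative combinations of basis elements.

Such a complex defines a strict $\omega$-category $\nu A$. A $k$-cell is a table of positive chains $x_j^\pm\in A_j$, for $0\le j\le k$, such that $x_0^\pm$ have augmentation 1, $\partial x_{j+1}^\pm=x_j^+-x_j^-$, and $x_k^-=x_k^+$. We call $x_k^\pm$ the *top chain*. For $k\ge1$, the cell is an identity exactly when its top chain is zero. Composition along objects adds the chains of positive degree.

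We write $C(X)$ for the normalised chains of a simplicial or cubical set. The $k$-th oriental is $O_k=\nu C(\Delta^k)$, and the lax $m$-cube is $\mathbb G^m=\nu C(\square^m)$.

The basis of $C(\square^m)$ consists of the monomials of length $m$ in noncommuting symbols $\mathbf 0,\mathbf 1,e$. Here $e$ has degree 1, and $\partial e=\mathbf 1-\mathbf 0$ is extended by the Koszul rule. A degeneracy erases a symbol $\mathbf 0$ or $\mathbf 1$ and kills $e$. A connection acts on two adjacent symbols: it takes the maximum of two constants, sends $e\mathbf 0$ and $\mathbf 0e$ to $e$, and kills $e\mathbf 1$, $\mathbf 1e$ and $ee$.

If $X$ is a subobject of a simplex or a cube, then $C(X)$ is a *strong Steiner complex*, meaning that its basis is unital and strongly loop-free [St04, Examples 3.8 and 3.10]. So is its suspension $\Sigma C(X)$, obtained by shifting degrees by one and adding two vertices, and $\nu\Sigma C(X)$ is the two-object $\omega$-category $\Sigma\nu C(X)$ [OR22]. Each basis element of a strong Steiner complex is the top chain of a distinguished cell, its *atom*.

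Let $\mathbf{Cat}_\omega$ be the $\infty$-category of $(\infty,\omega)$-categories, that is, of complete Segal $\Theta$-spaces. It contains the gaunt strict $\omega$-categories as a full subcategory, in particular the globes $D_k$ and their boundaries. The full subcategory $\mathbf{Cat}_n$ of $(\infty,n)$-categories is closed under colimits and has a reflection $L_n$. We denote by $(-)^\dagger$ the involution of $\mathbf{Cat}_\omega$ that reverses the cells of dimensions $3,5,7,\dots$. On $\nu A$, it changes the sign of the differential in these degrees.

**Theorem 1.1.1** (Campion [Ca23, Theorems B and C]). *Let $A$ be a finite strong Steiner complex.*

1. *If $A=A'+A''$, where $A'$ and $A''$ are subcomplexes spanned by basis elements, then $\nu A$ is the pushout of $\nu A'\leftarrow\nu(A'\cap A'')\to\nu A''$ in $\mathbf{Cat}_\omega$.*
2. *Suppose that $A$ has a single basis element of maximal degree $k$, and let $A'$ be spanned by the others. Then the atom of this element exhibits $\nu A$ as the pushout of $\nu A'\leftarrow\partial D_k\to D_k$ in $\mathbf{Cat}_\omega$.*

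### 1.2. Complicial sets and enriched categories

A *marked simplicial set* has a set of marked simplices of positive dimension, containing the degenerate ones. These objects form a category $s\mathrm{Set}^+$. An inclusion is *regular* if it reflects markings. The functor $\tau_n$ marks all simplices of dimension greater than $n$, and $X$ is *$n$-trivial* if $\tau_nX=X$. An unmarked object is given its minimal marking.

Let $\Delta^k_i$ be $\Delta^k$ with all faces containing $\{i-1,i,i+1\}\cap[k]$ marked. A *saturated complicial set* has the extension property with respect to three families of maps:

- the regular *horn inclusions* $\Lambda^k_i\to\Delta^k_i$;
- the *marking extensions*, which mark the face $d_i$ of $\Delta^k_i$, for $k\ge2$, once the faces $d_{i\pm1}$ are marked;
- the *saturation maps* $\Delta^p\star\Delta^3_{\mathrm{eq}}\to\Delta^p\star\tau_0\Delta^3$, for $p\ge-1$.

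Here $\Delta^3_{\mathrm{eq}}$ is $\tau_1\Delta^3$ with the edges $02$ and $13$ marked, and a simplex of a join is marked when one of its components is.

For $0\le n\le\omega$ there is a combinatorial cartesian model structure $s\mathrm{Set}^+_n$ whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-trivial saturated complicial sets. Fibrations between fibrant objects are detected by the three families above [Ve08b, OR20].

The Roberts–Street nerve $\mathcal N\mathcal H$ of a strict $\omega$-category has the functors $O_k\to\mathcal H$ as $k$-simplices. A simplex is marked when the top cell goes to an identity. The functor $\mathcal N$ is fully faithful, and $\mathcal N\mathcal H$ has unique extensions along horn inclusions and marking extensions [Ve08a].

**Theorem 1.2.1** (Loubaton [Lo23, §3.4.3], for the adjunction of [OR22]; see also [ORW26b]). *The derived mapping spaces $\Phi(X)(\vartheta)=\mathrm{Map}(\mathcal N\vartheta,X)$, for $\vartheta\in\Theta$, define a functor $\Phi$ that identifies the localisation of $s\mathrm{Set}^+_\omega$ with $\mathbf{Cat}_\omega$. The $n$-trivial fibrant objects correspond to $\mathbf{Cat}_n$, so that $L_n\Phi$ identifies the localisation of $s\mathrm{Set}^+_n$ with $\mathbf{Cat}_n$.*

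**Theorem 1.2.2** (Maehara [Ma23]). *The canonical map $\Delta^k\to\mathcal NO_k$ is a weak equivalence in $s\mathrm{Set}^+_\omega$.*

Let $s\mathrm{Cat}^+$ be the category of small categories enriched in $(s\mathrm{Set}^+,\times)$. We write $\Sigma Y$ for the two-object category whose only nontrivial hom is $Y$.

Weak equivalences in $s\mathrm{Set}^+_{n-1}$ are stable under filtered colimits, since the generating cofibrations are maps of finite objects [RR15]. So [Lu09a, A.3.2.4] provides a model structure $s\mathrm{Cat}^+_n$ whose weak equivalences are the Dwyer–Kan equivalences relative to $s\mathrm{Set}^+_{n-1}$. Its cofibrations are generated by the addition of an object and by the suspensions of monomorphisms.

We identify $\mathbf{Cat}_n$ with the $\infty$-category of $\mathbf{Cat}_{n-1}$-enriched $\infty$-categories ([Ha15], and [Go23] for $n=\omega$).

**Theorem 1.2.3** (Haugseng [Ha15, Theorem 1.1]). *Let $\Psi_n$ be the functor that applies $L_{n-1}\Phi$ to all homs and completes. It identifies the localisation of $s\mathrm{Cat}^+_n$ with $\mathbf{Cat}_n$.*

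We write $\Psi=\Psi_\omega$.

### 1.3. Comical sets

Marked cubical sets are defined in the same way and form a category $c\mathrm{Set}^+$. Let $\widetilde\square^m$ be the $m$-cube with its top cube marked. The monomorphisms are generated by the inclusions $\partial\square^m\to\square^m$ and the *markers* $\square^m\to\widetilde\square^m$.

The triangulation $T:c\mathrm{Set}^+\to s\mathrm{Set}^+$ preserves colimits. The $k$-simplices of $T\square^m$ are the chains $S_0\subseteq\dots\subseteq S_k$ of subsets of $\underline m$. Such a chain is unmarked exactly when there are $i_1<\dots<i_k$ with $i_p\in S_p\setminus S_{p-1}$ for all $p$. Finally, $T\widetilde\square^m=\tau_{m-1}T\square^m$.

**Theorem 1.3.1** ([DKM], and [Do22, Theorem 2.1] without connections). *There is a combinatorial model structure $c\mathrm{Set}^+_n$ whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-trivial saturated comical sets. The functor $T:c\mathrm{Set}^+_n\to s\mathrm{Set}^+_n$ is a left Quillen equivalence.*

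An enriched category has no distinguished 1-morphisms. We therefore use the following subcategory, modelled on [Lu09b].

**Definition 1.3.2.** A *scaled cubical set* is a marked cubical set whose marked edges are all degenerate. These form a full subcategory $c\mathrm{Set}^{\mathrm{sc}}$. Its inclusion into $c\mathrm{Set}^+$ has a right adjoint $\rho$, which unmarks the nondegenerate edges.

Proposition 4.2.2 will show that this restriction does not change the homotopy theory.

## 2. Flags and paths

### 2.1. Flags

For a finite set $I$ of integers, let $W(I)$ be the set of words in which each letter of $I$ occurs exactly once. We set $u\le v$ when the following holds:

> **(W)** if $b<a$ and $b$ precedes $a$ in $u$, then $b$ precedes $a$ in $v$.

Equivalently, a letter that precedes a smaller letter in $v$ also does so in $u$. This is the weak order of [CLS, §2.3], whose least element is the decreasing word. We say that $(u,v)$ *exchanges* $b<a$ if $a$ precedes $b$ in $u$ and $b$ precedes $a$ in $v$.

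The functor $\mathfrak C^\square$ of [CLS] preserves colimits. The objects of $\mathfrak C^\square(\square^m)$ are the subsets of $\underline m$. The hom from $S$ to $S'$ is the nerve $NW(S'\setminus S)$ if $S\subseteq S'$, and is empty otherwise. Composition is concatenation.

A word records the order in which a path changes the coordinates. Thus the degeneracy $\sigma_i$ erases the letter $i$. The connection $\gamma_i$ merges $i$ and $i+1$ into one letter, which takes the place of whichever came first.

**Definition 2.1.1.** Let $x=(w_0\le\dots\le w_k)$ be a $k$-simplex of $NW(\underline m)$. A *flag* of $x$ is a sequence $a_0>\dots>a_k$ of letters such that $(w_{j-1},w_j)$ exchanges $a_j<a_{j-1}$ for $1\le j\le k$.

The *neighbours* of a letter $l$ outside the flag are the least $a_j>l$ and the greatest $a_j<l$, when they exist. The *monomial* of the flag has in position $l$ the symbol

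- $e$, if $l$ belongs to the flag;
- $\mathbf 1$, if $l$ is outside the flag and precedes $a_j$ in $w_j$ for some neighbour $a_j$ of $l$;
- $\mathbf 0$, otherwise.

We let $\theta(x)\in C_{k+1}(\square^m)$ be the sum of the monomials of all flags of $x$. For a simplex of $\mathfrak C^\square(\square^m)(S,S')$, we apply this definition in the face with extreme vertices $S$ and $S'$.

The chain $\theta(x)$ is positive. It vanishes exactly when $x$ has no flag, for instance when $x$ is degenerate. For a single word $w$, it is the sum of the edges of the path $w$.

**Example 2.1.2.** In $NW(\underline3)$ we have
$$\theta(321,231)=\mathbf 0ee,\qquad \theta(231,123)=ee\mathbf 0+e\mathbf 1e,\qquad \theta(321,123)=\mathbf 1ee+e\mathbf 0e+ee\mathbf 1 .$$
The only triangles with a flag are $(321,231,123)$ and $(321,213,123)$. Both are sent to $eee$.

**Lemma 2.1.3.** *If $x$ and $y$ are composable $k$-simplices of $\mathfrak C^\square(\square^m)$, their concatenation satisfies $\theta(xy)=\theta(x)+\theta(y)$.*

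*Proof.* In every word of $xy$, the letters of $x$ precede those of $y$. So a flag of $xy$ is a flag of $x$ or a flag of $y$. In the first case the letters of $y$ receive $\mathbf 0$, and in the second the letters of $x$ receive $\mathbf 1$. ∎

### 2.2. The boundary formula

Let $I$ be an interval of integers and let $u\le v$ in $W(I)$. We define a strictly upper triangular matrix $M(u,v)$, indexed by $I$, over the free ring $\mathbb Z\langle\mathbf 0,\mathbf 1,e\rangle$. Its $(b,a)$ entry is zero unless $(u,v)$ exchanges $b<a$. In that case it is the monomial $\epsilon_{b+1}\cdots\epsilon_{a-1}$, where $\epsilon_l=\mathbf 1$ if $l$ precedes $a$ in $u$ or precedes $b$ in $v$, and $\epsilon_l=\mathbf 0$ otherwise.

**Lemma 2.2.1.** *For $w_0\le w_1\le w_2$ we have*
$$M(w_1,w_2)\,(\mathbf 1-\mathbf 0)\,M(w_0,w_1)=M(w_0,w_1)-M(w_0,w_2)+M(w_1,w_2).$$

*Proof.* We compare the $(b,a)$ entries, for $b<a$. All other letters below lie strictly between $b$ and $a$. For a set $V$ of such letters, $[V]$ denotes its characteristic monomial.

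Let $E$ be the set of $l$ such that $(w_0,w_1)$ exchanges $l<a$ and $(w_1,w_2)$ exchanges $b<l$. If $E$ is nonempty, then $(w_0,w_2)$ exchanges $b<a$, by (W). So both sides vanish unless $(w_0,w_2)$ exchanges $b<a$, which we now assume.

Let $U$ be the set of letters that precede $a$ in $w_0$ or precede $b$ in $w_2$. Then $E$ consists of the letters outside $U$ that precede both $a$ and $b$ in $w_1$. Exactly one of $(w_0,w_1)$ and $(w_1,w_2)$ exchanges $b<a$. In either case the corresponding entry is $[U\cup E]$, again by (W). The right-hand side is therefore $[U\cup E]-[U]$.

The left-hand side is $\sum_{l\in E}([V_l\cup\{l\}]-[V_l])$, where $V_l$ consists of

- the $l'<l$ that precede $l$ in $w_1$ or precede $b$ in $w_2$;
- the $l'>l$ that precede $a$ in $w_0$ or precede $l$ in $w_1$.

We claim that $V_l=U\cup\{l'\in E: l'\text{ precedes }l\text{ in }w_1\}$. A letter $l'\notin U$ lies in $V_l$ exactly when it precedes $l$ in $w_1$. It then precedes $a$ and $b$ in $w_1$, so it lies in $E$.

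For $l'\in U$, two cases need an argument. If $l'<l$ precedes $a$ in $w_0$, then it precedes $l$ in $w_0$, hence in $w_1$. If $l'>l$ precedes $b$ in $w_2$, then it precedes $l$ in $w_2$, hence in $w_1$. This proves the claim.

Listing $E$ in the order of $w_1$, the sum telescopes to $[U\cup E]-[U]$. ∎

**Proposition 2.2.2.** *For every $k$-simplex $x$ with $k\ge1$,*
$$\partial\theta(x)=(-1)^{k+1}\sum_{j=0}^k(-1)^j\theta(d_jx).$$

*Proof.* We may assume that $x=(w_0,\dots,w_k)$ lies in $NW(\underline m)$. Add two letters $0$ and $m+1$. Let $\hat w_j$ be $w_j$ followed by $m+1$ and then by $0$. Let $\hat w_{-1}$ be the decreasing word and $\hat w_{k+1}$ the increasing word on $\{0,\dots,m+1\}$. Put $M_j=M(\hat w_{j-1},\hat w_j)$ for $0\le j\le k+1$.

Every letter of $\underline m$ is exchanged with $m+1$ in the first step and with $0$ in the last. No letter precedes $m+1$ in $\hat w_{-1}$, and none precedes $0$ in $\hat w_{k+1}$. Hence Definition 2.1.1 reads
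$$\theta(x)=\big(M_{k+1}\,e\,M_k\,e\cdots e\,M_0\big)_{0,m+1}.$$

Let $Y_j$ be the same entry with the factor $M_j$ and one adjacent $e$ left out. Differentiating the $e$ between $M_{j+1}$ and $M_j$ gives the sign $(-1)^{k-j}$. So Lemma 2.2.1 yields
$$\partial\theta(x)=\sum_{j=0}^k(-1)^{k-j}\big(Y_{j+1}-\theta(d_jx)+Y_j\big).$$
The terms $Y_1,\dots,Y_k$ cancel. Since $k\ge1$, the column $m+1$ of $M_1$ and the row $0$ of $M_k$ are zero. Hence $Y_0=Y_{k+1}=0$. ∎

### 2.3. Naturality

**Proposition 2.3.1.** *For every map $f$ of $\square$, we have $\theta\circ\mathfrak C^\square(f)=C(f)\circ\theta$.*

*Proof.* This holds for faces by definition. Every map of $\square$ is a composite of degeneracies and connections followed by faces. So it suffices to treat $f=\sigma_i$ and $f=\gamma_i$ on a simplex $x=(w_0,\dots,w_k)$ of $NW(\underline m)$.

The flags of $\sigma_ix$ are the flags of $x$ that avoid $i$, and the symbols in the other positions are unchanged. The remaining monomials of $\theta(x)$ are killed by $C(\sigma_i)$.

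For $\gamma_i$, call $c$ the merged letter and keep the names of the other letters. The letter $c$ precedes $a$ in $\gamma_iw$ exactly when $i$ or $i+1$ precedes $a$ in $w$. The flags of $x$ avoiding $i$ and $i+1$ are the flags of $\gamma_ix$ avoiding $c$. For these, the symbol at $c$ is the maximum of the symbols at $i$ and $i+1$, as required. The monomials of flags containing both $i$ and $i+1$ are killed.

For the remaining flags, write $\{i,i+1\}=\{c',c''\}$ and fix letters
$$a_0>\dots>a_{j-1}>i+1,\qquad i>a_{j+1}>\dots>a_k .$$
We show that the following statements are equivalent:

1. taking $a_j=c'$ gives a flag of $x$ whose symbol at $c''$ is $\mathbf 0$;
2. taking $a_j=c$ gives a flag of $\gamma_ix$, and $c'$ precedes $c''$ in $w_j$.

Both require that $c'$ precede $c''$ in $w_j$, so assume this. The conditions bearing on $w_j$ then agree, as do those that do not involve $c',c'',c$.

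What remains of (2) is that $a_{j-1}$ precedes both $i$ and $i+1$ in $w_{j-1}$, and that $a_{j+1}$ precedes both in $w_{j+1}$. Conditions on $a_{-1}$ or $a_{k+1}$ are void. Statement (1) imposes three of these four conditions, and the fourth follows from (W):

- If $c'=i$, the missing condition is that $a_{j+1}$ precedes $i+1$ in $w_{j+1}$. It holds because $i$ still precedes $i+1$ in $w_{j+1}$.
- If $c'=i+1$, the missing condition is that $a_{j-1}$ precedes $i$ in $w_{j-1}$. It holds because $i+1$ already precedes $i$ in $w_{j-1}$.

So the flags of $\gamma_ix$ through $c$ correspond bijectively to the surviving flags of $x$ through $i$ or $i+1$. The symbols at the other letters agree, since they depend on $a_j$ only through its place in $w_j$. ∎

## 3. The rigidification functor $\mathfrak C^+$

### 3.1. Definition of the marked rigidification

**Definition 3.1.1.** Let $\mathfrak C^+(\square^m)$ be $\mathfrak C^\square(\square^m)$ in which a simplex of positive dimension is marked exactly when it has no flag.

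By Lemma 2.1.3 this is an object of $s\mathrm{Cat}^+$, and by Proposition 2.3.1 it is functorial on $\square$. For $m\ge1$ its homs are $(m-1)$-trivial, since a flag of a $k$-simplex has $k+1$ letters.

**Definition 3.1.2.** For $\mathcal E$ in $s\mathrm{Cat}^+$, the scaled cubical set $N^+\mathcal E$ has the functors $\mathfrak C^+(\square^m)\to\mathcal E$ as $m$-cubes. For $m\ge2$, such a cube is marked if it factors through $\tau_{m-2}\mathfrak C^+(\square^m)$, where $\tau_{m-2}$ is applied to each hom.

A degenerate $m$-cube with $m\ge2$ satisfies this condition, because it factors through $\mathfrak C^+(\square^{m-1})$.

The functor $N^+$ has a left adjoint
$$\mathfrak C^+:c\mathrm{Set}^{\mathrm{sc}}\to s\mathrm{Cat}^+ .$$
To obtain $\mathfrak C^+(X)$, take the colimit of the $\mathfrak C^+(\square^m)$ over the cubes of $X$. Then push out along $\mathfrak C^+(\square^m)\to\tau_{m-2}\mathfrak C^+(\square^m)$ for each marked cube of dimension $m\ge2$.

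The functor that forgets markings preserves colimits, since it has a right adjoint. So **the underlying simplicial category of $\mathfrak C^+(X)$ is $\mathfrak C^\square(X)$**.

### 3.2. The boundary of a cube

Let $m\ge1$ and put $P_m=\mathfrak C^+(\square^m)(\emptyset,\underline m)$. A simplex $(w_0,\dots,w_k)$ of $P_m$ is *decomposable* if some nonempty proper subset of $\underline m$ is the set of letters of a prefix of every $w_j$. By (W), this depends only on $w_0$ and $w_k$. The decomposable simplices form a regular subobject $B_m\subseteq P_m$.

Given a map $B_m\to Y$, let $\mathcal E_Y$ be obtained from $\mathfrak C^+(\square^m)$ by replacing the hom $P_m$ with $Y$. Morphisms from $\emptyset$ to $\underline m$ can be composed only with identities. So for a map $Y\to Y'$ under $B_m$ we have, as in [CLS, Appendix A.2],
$$\mathcal E_{Y'}=\mathcal E_Y\sqcup_{\Sigma Y}\Sigma Y' .\tag{1}$$

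**Proposition 3.2.1.** *We have $\mathfrak C^+(\partial\square^m)=\mathcal E_{B_m}$, and $\mathfrak C^+$ sends monomorphisms to cofibrations.*

*Proof.* The common prefix sets of a simplex are totally ordered by inclusion, so every simplex is uniquely a concatenation of indecomposable ones. In each simplicial degree, $\mathfrak C^\square(\square^m)$ is therefore the free category on the indecomposable simplices of the faces of $\square^m$.

The cubical set $\partial\square^m$ is the colimit of the proper faces, and each object or generator lies in a least face. So $\mathfrak C^\square(\partial\square^m)$ is degreewise free on the generators that do not go from $\emptyset$ to $\underline m$. This is the underlying simplicial category of $\mathcal E_{B_m}$. The markings agree, because a concatenation has no flag exactly when none of its factors has one.

By (1), the images of the boundary inclusion and of the marker are pushouts of the suspensions of $B_m\to P_m$ and $P_m\to\tau_{m-2}P_m$. The image of $\emptyset\to\square^0$ adds an object. All these maps are cofibrations. ∎

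### 3.3. Computing the functor on cubes

For a strict $\omega$-category $\mathcal H$, let $\mathcal N_*\mathcal H\in s\mathrm{Cat}^+$ be obtained by applying $\mathcal N$ to the homs.

**Lemma 3.3.1.** *There are maps, natural on $\square$,*
$$\theta:\mathfrak C^+(\square^m)\to\mathcal N_*\big((\mathbb G^m)^\dagger\big),\qquad \mathrm{aw}:T\square^m\to\mathcal N\mathbb G^m .$$

*Proof.* The first map is the identity on objects. Let $x$ be a $k$-simplex from $S$ to $S'$. Send the two vertices of $\Sigma C(\Delta^k)$ to $S$ and $S'$, and the suspension of a face $\varphi$ of $\Delta^k$ to $\theta(\varphi^*x)$.

The involution $\dagger$ absorbs the sign in Proposition 2.2.2, and $\partial\theta(w)=S'-S$ for each word $w$. So we obtain a functor $\Sigma O_k\to(\mathbb G^m)^\dagger$, that is, a $k$-simplex of the nerve of the hom from $S$ to $S'$. This assignment is simplicial, since $\theta$ vanishes on degenerate simplices, and it preserves markings by definition. It is a functor by Lemma 2.1.3, and it is natural by Proposition 2.3.1.

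The second map comes from the iterated Alexander–Whitney map $C((\Delta^1)^m)\to C(\Delta^1)^{\otimes m}=C(\square^m)$. It sends $S_0\subseteq\dots\subseteq S_k$ to a sum of monomials, one for each sequence $i_1<\dots<i_k$ with $i_p\in S_p\setminus S_{p-1}$. So it is positive, and it vanishes exactly on the marked simplices.

The Alexander–Whitney map is associative and natural in each factor. Naturality on $\square$ thus reduces to the maps $[1]^0\to[1]$, $[1]\to[1]^0$ and $\max:[1]^2\to[1]$. It holds for these because a chain map to $C(\square^0)$ or $C(\square^1)$ is determined by its values on vertices. ∎

**Theorem 3.3.2.** *These maps induce equivalences, natural on $\square$,*
$$\Psi\mathfrak C^+(\square^m)\simeq(\mathbb G^m)^\dagger,\qquad \Phi T\square^m\simeq\mathbb G^m .$$
*In particular, $P_m$ is weakly equivalent in $s\mathrm{Set}^+_\omega$ to the nerve of the hom of $(\mathbb G^m)^\dagger$ between the extreme vertices.*

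The second equivalence compares Verity's Gray product with the strict one on cubes, and we claim no novelty for it.

*Proof.* By Lemma A.1.1, we have natural maps to $\mathbb G^m$ from $(\Psi\mathfrak C^+\square^m)^\dagger$ and from $\Phi T\square^m$. They are equivalences for $m=0$. On unmarked cubical sets, the functors $(\Psi\mathfrak C^+)^\dagger$ and $\Phi T$ are cellular in the sense of Appendix A.2, because $\mathfrak C^+$ and $T$ preserve colimits and cofibrations. We check the remaining hypothesis of Proposition A.2.2.

Proposition B.2.1 gives inclusions $B_m\subseteq Y\subseteq Y'\subseteq P_m$. The outer two are weak equivalences. The middle one attaches an $(m-1)$-simplex $x$ along its boundary, and $\theta(x)=e^m$. Hence in
$$\mathfrak C^+(\partial\square^m)\to\mathcal E_Y\to\mathcal E_{Y'}\to\mathfrak C^+(\square^m)$$
the outer functors are Dwyer–Kan equivalences. By (1), the middle one is a homotopy pushout of $\Sigma\partial\Delta^{m-1}\to\Sigma\Delta^{m-1}$.

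By Lemmas A.1.1 and A.1.2, $\Psi$ sends this last map to $\Sigma\nu C(\partial\Delta^{m-1})\to\Sigma O_{m-1}$. This is a pushout of $\partial D_m\to D_m$, by Theorem 1.1.1(2). The induced map $\Sigma O_{m-1}\to(\mathbb G^m)^\dagger$ is the functor associated to $x$ in Lemma 3.3.1. So the new cell goes to a cell with top chain $e^m$, as required.

For $\Phi T$ the argument is the same, using Proposition B.2.2 and omitting the suspension. Finally, the last assertion holds because $\theta$ is inverted by $\Psi$, and is therefore a Dwyer–Kan equivalence. ∎

## 4. Quillen equivalence

### 4.1. Comparison with triangulation

**Proposition 4.1.1.** *There is an equivalence $\Psi\mathfrak C^+(X)\simeq(\Phi TX)^\dagger$, natural in the scaled cubical set $X$.*

*Proof.* Call the two functors $F_1$ and $F_2$, and let $X^\flat$ be $X$ with its minimal marking. Theorem 3.3.2 and Lemma A.2.1 give a natural equivalence $F_1(X^\flat)\simeq F_2(X^\flat)$. Write $F_0(X)$ for this common value.

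The map $X^\flat\to X$ is a pushout of a coproduct of markers of dimensions $m\ge2$, and both functors preserve this pushout. We have
$$\mathfrak C^+(\widetilde\square^m)=\tau_{m-2}\mathfrak C^+(\square^m),\qquad T\widetilde\square^m=\tau_{m-1}T\square^m .$$
By Lemma A.1.3, both functors therefore send the marker to the reflection $F_0(\square^m)\to L_{m-1}F_0(\square^m)$, which is an epimorphism.

So for each $X$, the maps $F_0(X)\to F_1(X)$ and $F_0(X)\to F_2(X)$ are epimorphisms, and they are equivalent under $F_0(X)$. It follows that the natural transformations
$$F_1\to F_1\sqcup_{F_0}F_2\leftarrow F_2$$
are objectwise equivalences. ∎

### 4.2. The scaled model structure

We use the cubical set $K$ of [DKLS]. It has an edge $f:0\to1$, two edges $g,h:1\to0$, and two squares. The squares compare the composites $fg$ and $hf$ with degenerate paths. We regard $K$ as scaled by marking both squares, and we let $K'$ be obtained by marking $f$ as well.

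**Lemma 4.2.1.** *The maps $K\to K'$ and $f:\widetilde\square^1\to K'$ are trivial cofibrations in every $c\mathrm{Set}^+_n$.*

*Proof.* It suffices to show that $\Phi T$ sends all three objects to the point. We have $\Phi T\widetilde\square^1\simeq L_0D_1\simeq *$.

By Section 3.3 and Lemma A.1.3, $\Phi T$ sends $\partial\square^2\to\widetilde\square^2$ to a pushout of $\partial D_2\to L_1D_2=D_1$. So $\Phi TK$ is the $(\infty,1)$-category freely generated by an arrow with a left inverse and a right inverse. It is contractible, by the completeness condition [Re01].

Finally, $\Phi TK'$ is obtained from $\Phi TK$ by inverting an arrow that is already invertible. ∎

For a scaled cubical set $X$, let $X^\natural$ be obtained by marking the image of $f$ under every map $K\to X$.

**Proposition 4.2.2.** *For $1\le n\le\omega$, there is a combinatorial model structure $c\mathrm{Set}^{\mathrm{sc}}_n$ whose cofibrations are the monomorphisms and whose weak equivalences are those of $c\mathrm{Set}^+_n$. The inclusion into $c\mathrm{Set}^+_n$ is a left Quillen equivalence. An object $X$ is fibrant if and only if $X^\natural$ is an $n$-trivial saturated comical set.*

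*Proof.* We apply Smith's theorem [Be00, Theorem 1.7] to the locally presentable category $c\mathrm{Set}^{\mathrm{sc}}$. The generating cofibrations are the boundary inclusions and the markers of dimension at least 2. The inclusion into $c\mathrm{Set}^+$ preserves colimits, so the accessibility and closure conditions are inherited. It remains to show that a map $p:X\to X'$ with the right lifting property against monomorphisms of scaled cubical sets is a weak equivalence.

We first build a scaled cylinder. Choose a cylinder $X\sqcup X\hookrightarrow Z\to X$ in $c\mathrm{Set}^+_n$. Let $Z'$ be obtained by gluing a copy of $K'$ along $f$ onto each nondegenerate marked edge of $Z$. These edges become degenerate in $X$, so $Z\to X$ extends to a map $Z'\to X$ that is constant on each copy of $K'$. By Lemma 4.2.1, the maps $Z\to Z'\leftarrow\rho Z'$ are trivial cofibrations. Hence $\rho Z'$ is a scaled cylinder on $X$.

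The lifting property now gives a section $s$ of $p$, and a homotopy from $sp$ to the identity defined on $\rho Z'$. So $p$ is a weak equivalence, and the model structure exists.

Let $Y$ be fibrant in $c\mathrm{Set}^+_n$. By Lemma 4.2.1, an edge of $Y$ is marked exactly when it is the image of $f$ under a map $K\to\rho Y$. Thus $Y=(\rho Y)^\natural$. The counit $\rho Y\to Y$ is then a pushout of copies of $K\to K'$, so it is a weak equivalence. Since the inclusion preserves cofibrations and creates weak equivalences, it is a left Quillen equivalence.

If $X^\natural$ is fibrant, so is $X=\rho(X^\natural)$. Conversely, let $X$ be fibrant, and choose a trivial cofibration $X\to Y$ with $Y$ fibrant in $c\mathrm{Set}^+_n$. The trivial cofibration $X\to\rho Y$ has a retraction. So $X^\natural$ is a retract of $(\rho Y)^\natural=Y$. ∎

### 4.3. The main theorem

**Theorem 4.3.1.** *For every $1\le n\le\omega$, the adjunction*
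$$\mathfrak C^+:c\mathrm{Set}^{\mathrm{sc}}_n\rightleftarrows s\mathrm{Cat}^+_n:N^+$$
*is a Quillen equivalence.*

*Proof.* Apply $L_n$ to Proposition 4.1.1. By Lemma A.1.3, we obtain a natural equivalence
$$\Psi_n\mathfrak C^+(X)\simeq(L_n\Phi TX)^\dagger .$$
By Proposition 4.2.2 and Theorems 1.3.1 and 1.2.1, the right-hand side identifies the localisation of $c\mathrm{Set}^{\mathrm{sc}}_n$ with $\mathbf{Cat}_n$. By Theorem 1.2.3, $\Psi_n$ does the same for $s\mathrm{Cat}^+_n$. Hence $\mathfrak C^+$ preserves weak equivalences and induces an equivalence of localisations. It preserves cofibrations by Proposition 3.2.1. ∎

**Corollary 4.3.2.** *If $\mathcal E$ is fibrant in $s\mathrm{Cat}^+_n$, then $(N^+\mathcal E)^\natural$ is an $n$-trivial saturated comical set. Every $n$-trivial saturated comical set is weakly equivalent to one of this form.*

*Proof.* Combine Theorem 4.3.1 with Proposition 4.2.2. ∎

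**Remark 4.3.3.** Take $n=1$. The minimal marking is a left Quillen equivalence from the cubical Joyal model structure to $c\mathrm{Set}^{\mathrm{sc}}_1$, by the comparison in [Do22, Appendix A] and Proposition 4.2.2. Forgetting markings is a left Quillen equivalence from $s\mathrm{Cat}^+_1$ to the Bergner model structure. Composing these two functors with $\mathfrak C^+$ gives exactly $\mathfrak C^\square$, so we recover the main theorem of [CLS].

**Remark 4.3.4.** The marking is not preserved by positive connections, so the construction does not cover cubes with both kinds of connections. Indeed, the triangle $(3421,3241,2134)$ has no flag. The positive connection merging $2$ and $3$ sends it to $(321,231,123)$, which has one.

## Appendix A. Categorical tools

### A.1. Nerves and truncations

Call a strict $\omega$-category *sharp* if it has the form $\nu A$, where in each positive degree a sum of positive chains of $A$ vanishes only if all its terms vanish. This holds whenever $A$ has a basis.

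Sharp $\omega$-categories are gaunt and closed under finite products. Their homs are sharp too. Indeed, $\nu A(s,t)=\nu A'$, where $A'_j=A_{j+1}$ for $j\ge1$, and $A'_0$ consists of the pairs $(y,r)\in A_1\times\mathbb Z$ with $\partial y=r(t-s)$. Such a pair has augmentation $r$ and is positive when $y$ is.

For nerves of gaunt $\omega$-categories and for the functors $\tau_n$, compare [ORW26a, §4].

**Lemma A.1.1.** *There are equivalences $\Phi\mathcal N\mathcal H\simeq\mathcal H$ and $\Psi\mathcal N_*\mathcal H\simeq\mathcal H$, natural in the sharp $\omega$-category $\mathcal H$.*

*Proof.* We first check that $\mathcal N\nu A$ is saturated. A map from $\Delta^p\star\Delta^3_{\mathrm{eq}}$ is a positive chain map $\phi$ that vanishes on marked simplices. Let $\sigma$ be a possibly empty face of $\Delta^p$, and let $i<j<l$ in $[3]$. Taking the boundary of $\phi(\sigma\star ijl)=0$ gives
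$$\phi(\sigma\star ij)+\phi(\sigma\star jl)=\phi(\sigma\star il).$$
The triples $012$, $123$ and $013$ then show that every $\phi(\sigma\star ij)$ vanishes. So $\mathcal N\mathcal H$ is fibrant.

Extensions along the three generating families are unique, so the diagonal of $\mathcal N\mathcal H$ is a fibration. Hence extensions along all trivial cofibrations are unique. The mapping space $[l]\mapsto\mathrm{Hom}(\mathcal N\vartheta\times\tau_0\Delta^l,\mathcal N\mathcal H)$ is therefore the discrete set $\mathrm{Hom}(\mathcal N\vartheta,\mathcal N\mathcal H)=\mathrm{Hom}(\vartheta,\mathcal H)$.

This gives the first equivalence. It is an equivalence of product-preserving functors, and applying it to homs gives the second. ∎

**Lemma A.1.2.** *For every simplicial subset $X\subseteq\Delta^k$, the map $X\to\mathcal N\nu C(X)$ is a weak equivalence in $s\mathrm{Set}^+_\omega$.*

*Proof.* We show that $\Phi X\to\nu C(X)$ is an equivalence, by induction on the number of nondegenerate simplices. The empty case is clear, and the case of a simplex is Theorem 1.2.2. Any other $X$ is a union of two smaller subobjects. Both sides turn this union into a pushout, by Theorem 1.1.1(1). ∎

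**Lemma A.1.3.** *Let $n$ be finite.*

1. *The map $\Phi X\to\Phi\tau_nX$ is the reflection into $\mathbf{Cat}_n$. Every such reflection is an epimorphism in $\mathbf{Cat}_\omega$.*
2. *For $n\ge1$, the map $\Psi\mathcal E\to\Psi\tau_{n-1}\mathcal E$ is the reflection into $\mathbf{Cat}_n$, and $\Psi_n\simeq L_n\Psi$.*

*Proof.* (1) If $j$ is a marking extension or a saturation map, then $\tau_nj$ is a pushout of $j$. If $j$ is a horn inclusion, then $\tau_nj$ is a pushout of $j$, possibly followed by a pushout of a marking extension.

The small object argument for the maps $\tau_nj$ thus gives a trivial cofibration $\tau_nX\to X'$ in $s\mathrm{Set}^+_\omega$, with $X'$ fibrant and $n$-trivial. The composite $X\to X'$ is a fibrant replacement in $s\mathrm{Set}^+_n$, so it represents the reflection. The reflection is an epimorphism because $X\to\tau_nX$ is a cofibration whose codiagonal is invertible.

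(2) The functor $\tau_{n-1}$ preserves finite products, hence so does $L_{n-1}$. Applying $L_{n-1}$ to homs and completing is then left adjoint to the inclusion of $\mathbf{Cat}_{n-1}$-enriched $\infty$-categories [GH15, §5.7]. Now use (1). ∎

### A.2. Cellular functors

A functor $F:c\mathrm{Set}\to\mathbf{Cat}_\omega$ is *cellular* if it preserves coproducts, pushouts along monomorphisms, and colimits of sequences of monomorphisms.

**Lemma A.2.1.** *A cellular functor is the left Kan extension of its restriction to $\square$.*

*Proof.* The Kan extension is the inclusion of $c\mathrm{Set}$ into presheaves of spaces on $\square$, followed by a colimit-preserving functor. It is therefore cellular. The counit is an equivalence on cubes, hence on all cubical sets by induction on skeleta. ∎

**Proposition A.2.2.** *Let $F$ be cellular, with natural maps $\eta:F(\square^m)\to\mathbb G^m$, and suppose that $\eta$ is an equivalence for $m=0$. Suppose that for each $m\ge1$ the map $F(\partial\square^m)\to F(\square^m)$ is a pushout of $\partial D_m\to D_m$, and that $\eta$ sends the new cell to a cell with top chain $e^m$. Then $\eta$ is an equivalence for all $m$.*

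*Proof.* By Lemma A.2.1, $\eta$ extends to a natural map $F(X)\to\nu C(X)$. We prove that it is an equivalence for every subobject $X$ of a cube, by induction on the number of nondegenerate cubes. Theorem 1.1.1(1) handles unions of two smaller subobjects. So we may assume that $X=\square^m$ with $m\ge1$. Consider the diagram
$$\begin{array}{ccccc}
\partial D_m&\to&F(\partial\square^m)&\to&\nu C(\partial\square^m)\\
\downarrow&&\downarrow&&\downarrow\\
D_m&\to&F(\square^m)&\to&\mathbb G^m .
\end{array}$$

The outer rectangle is a diagram of gaunt $\omega$-categories, so it commutes strictly. By Lemma B.3.1, its bottom map is the atom of $e^m$. It is therefore the pushout of Theorem 1.1.1(2). The left square is a pushout by hypothesis, so the right square is a pushout too. Its top map is an equivalence by induction, and hence so is its bottom map. ∎

## Appendix B. Combinatorics

### B.1. Pairings of chains

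The method of this subsection is a complicial form of collapsing schemes and discrete Morse theory [Br92, Fo98]; see [Mo20] for their use with anodyne extensions. Lemma B.1.3 follows the pattern of the complementation formula of Björner and Walker [BW83].

Let $Z$ be either $P_m$ or $T\square^m$. In both cases $Z$ is a marking of the nerve of a finite lattice. It comes with a function $\theta$ (equal to $\mathrm{aw}$ in the second case) taking positive chains as values. This function vanishes exactly on the marked simplices, and it satisfies $\partial\theta(x)=\pm\sum_j(-1)^j\theta(d_jx)$ in positive dimensions.

**Definition B.1.1.** A triple $w<w'<w''$ is *thin* if every simplex in which it occurs as three consecutive vertices is marked.

A *pairing* of a set $E$ of strict chains is an ordered partition of $E$ into blocks of two kinds:

- singletons, whose elements are called *critical*;
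- pairs $\{d_ix,x\}$, where $x=(w_0,\dots,w_k)$, $0<i<k$, and $(w_{i-1},w_i,w_{i+1})$ is thin.

We require that a face of a member of a block, if it belongs to $E$, lies in that block or an earlier one.

**Lemma B.1.2.** *Let $B\subseteq Z$ be regular. Suppose that the strict chains outside $B$ have a pairing with a single critical chain, which is unmarked and has dimension $k$. Then there are inclusions $B\subseteq Y\subseteq Y'\subseteq Z$ such that the outer two are trivial cofibrations in $s\mathrm{Set}^+_\omega$, and the middle one is a pushout of $\partial\Delta^k\to\Delta^k$ attaching the critical chain.*

*Proof.* Add the blocks in order, giving each stage the regular marking. The critical block gives the middle inclusion.

For a pair $\{d_ix,x\}$, thinness says that $x$ defines a map from $\Delta^{\dim x}_i$. The previous stage contains exactly the horn of this simplex, so we can attach $x$ by a horn inclusion. It remains to mark $d_ix$ if it is marked in $Z$. The function $\theta$ vanishes on $x$, and on $d_jx$ for $|j-i|>1$. Therefore
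$$\theta(d_{i-1}x)+\theta(d_{i+1}x)=\theta(d_ix).$$
If $d_ix$ is marked, positivity shows that $d_{i-1}x$ and $d_{i+1}x$ are marked, and a marking extension applies. ∎

For $u\le v$, let $\mathrm{Ch}(u,v)$ be the set of strict chains from $u$ to $v$. The set $\mathrm{Ch}(u,u)$ has one element, which we declare critical.

Let $s\le v$ be a cover of $u$. We call $s$ *good for $[u,v]$* if $(w,w\vee s,w')$ is thin whenever $u\le w$, $s\not\le w$ and $w\vee s<w'\le v$. A *complement* of $s$ is an element $w\in[u,v]$ with $s\not\le w$ and $w\vee s=v$.

**Lemma B.1.3.** *Let $s$ be good for $[u,v]$, and suppose that a pairing of $\mathrm{Ch}(u,w)$ is given for every complement $w$ of $s$. Then $\mathrm{Ch}(u,v)$ has a pairing whose critical chains are the critical chains of these pairings, followed by $v$.*

*Proof.* Let $E_w$ be the set of chains in $\mathrm{Ch}(u,v)$ whose last vertex not above $s$ is $w$. Deleting inner vertices can only lower this vertex. So it suffices to pair each $E_w$, and then list these sets along a linear extension of the lattice.

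In a chain of $E_w$, the vertex following $w$ is at least $w\vee s$. If $w\vee s<v$, pair each chain that avoids $w\vee s$ with the chain obtained by inserting it, and order the pairs by length. If $w\vee s=v$, then $E_w$ consists of the chains of $\mathrm{Ch}(u,w)$ followed by $v$, and we use the given pairing. ∎

### B.2. The weak order and the Boolean lattice

We use the following standard facts [BB05, §3.2]. The poset $W(\underline m)$ is a lattice. The covers of $u$ are obtained by transposing an adjacent pair $ca$ of $u$ with $c>a$. The join of a set $J$ of covers is obtained by reversing each maximal factor of $u$ all of whose adjacent pairs belong to $J$. The covers of $u$ below this join are exactly the elements of $J$.

**Proposition B.2.1.** *For $m\ge1$, the inclusion $B_m\subseteq P_m$ satisfies the hypothesis of Lemma B.1.2. The critical chain $x$ has dimension $m-1$, and $\theta(x)=e^m$.*

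*Proof.* We first find a good cover for each interval $[u,v]$ with $u<v$. Let $ca$ be the rightmost adjacent pair of $u$ that is exchanged by $(u,v)$, and let $s$ be the corresponding cover. The letters of $u$ from $a$ onwards occur in the same order in $v$, and hence in every word of $[u,v]$. In particular:

> $(*)$ a letter that follows $a$ in $u$ follows $a$ in every word of $[u,v]$.

Let $w\in[u,v]$ with $s\not\le w$. Then $c$ precedes $a$ in $w$, so we can write $w=p\,c\,q\,a\,r$ with words $p,q,r$. By $(*)$, a letter of $q$ precedes $a$ in $u$, and hence precedes $c$ in $u$. It follows $c$ in $w$, so it is greater than $c$.

By (W), in any upper bound of $w$ and $s$, the letter $a$ precedes $c$ and $c$ precedes the letters of $q$. Therefore
$$w\vee s=p\,a\,c\,q\,r .$$
In every pair exchanged by $(w,w\vee s)$, the smaller letter is $a$.

Suppose that a simplex containing $(w,w\vee s,w')$ consecutively, with $w'\le v$, had a flag. Then $(w\vee s,w')$ would exchange a pair $b<a$. By (W), the letter $b$ would follow $a$ in $u$, while it precedes $a$ in $w'$. This contradicts $(*)$, so $s$ is good.

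Next, Lemma B.1.3 gives pairings of all the sets $\mathrm{Ch}(u,v)$, by induction on $v$. We claim that there is one critical chain if $v$ is a join of covers of $u$, and none otherwise. Here the empty join is $u$.

By induction, the critical chains correspond to the complements $w$ of $s$ that are joins of covers. If such a $w$ exists, then $v=w\vee s$ is a join of covers. Conversely, if $v=\bigvee J$, then $s\in J$, and the only such $w$ is $\bigvee(J\setminus\{s\})$. This proves the claim.

The strict chains outside $B_m$ form the union of the sets $\mathrm{Ch}(u,v)$ over the indecomposable pairs $(u,v)$. List these sets by increasing size of $[u,v]$ to obtain a pairing of the union. The pair $(u,\bigvee J)$ is decomposable unless $J$ contains all $m-1$ adjacent pairs of $u$. This forces $u$ to be the decreasing word and $\bigvee J$ the increasing one. So there is exactly one critical chain.

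The recursion removes the rightmost element of $J$ at each stage. The vertices of the critical chain are therefore the words $w_j$, for $0\le j\le m-1$, obtained by reversing the first $j+1$ letters of the decreasing word. The pair $(w_{j-1},w_j)$ exchanges $m-j<m-j+1$. So $m>\dots>1$ is a flag, and $\theta(x)=e^m$. ∎

**Proposition B.2.2.** *For $m\ge1$, the inclusion $T\partial\square^m\subseteq T\square^m$ satisfies the hypothesis of Lemma B.1.2. The critical chain $x$ has dimension $m$, and $\mathrm{aw}(x)=e^m$.*

*Proof.* The inclusion is regular, and the strict chains outside it form $\mathrm{Ch}(\emptyset,\underline m)$. For $1\le j\le m$, the cover $\{j\}$ is good for $[\emptyset,\underline j]$: a step that adds only $j$ is followed by a step that adds only smaller letters. Its only complement is $\underline{j-1}$. By Lemma B.1.3 and induction on $j$, the only critical chain is $\emptyset\subset\underline1\subset\dots\subset\underline m$. Its image under $\mathrm{aw}$ is $e^m$. ∎

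### B.3. The top cell of the lax cube

**Lemma B.3.1.** *For $m\ge1$, the atom is the only $m$-cell of $\mathbb G^m$ with top chain $e^m$.*

*Proof.* Let $(z_j^\pm)$ be the atom. We use the formula for the atoms of a tensor product [St04, Example 3.10]. For $j<m$, the chain $z_j^+$ is the sum of the monomials of degree $j$ in which a constant symbol is $\mathbf 1$ exactly when an even number of $e$'s precede it. The chain $z_j^-$ is given by the opposite rule.

These two chains have disjoint supports. A monomial of $z_j^+$ has a non-negative coefficient in the boundary of any positive chain, and a monomial of $z_j^-$ has a non-positive one.

Let $(x_j^\pm)$ be an $m$-cell with top chain $e^m$, and put $y_j^\pm=x_j^\pm-z_j^\pm$. Then $y_m^\pm=0$ and $y_j^+=y_j^-+\partial y_{j+1}^\pm$.

We show by descending induction that all the $y_j^\pm$ are positive. A monomial can have a negative coefficient in $y_j^+$ only if it occurs in $z_j^+$. In that case its coefficients in $y_j^-$ and in $\partial y_{j+1}^+$ are non-negative, hence so is its coefficient in $y_j^+$. The argument for $y_j^-$ is symmetric.

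The chains $y_0^\pm$ are positive and have augmentation zero, so they vanish. If $y_j^\pm=0$, then the $y_{j+1}^\pm$ are positive cycles. Such a cycle is zero. Otherwise, take a maximal element of its support for the order given by strong loop-freeness; the positive part of its boundary is nonzero and cannot be cancelled. By induction, all the $y_j^\pm$ vanish. ∎

## References

[BB05] A. Björner, F. Brenti, *Combinatorics of Coxeter groups*, Springer, 2005.

[Be00] T. Beke, Sheafifiable homotopy model categories, *Math. Proc. Cambridge Philos. Soc.* 129 (2000).

[Br92] K. S. Brown, The geometry of rewriting systems: a proof of the Anick–Groves–Squier theorem, in *Algorithms and classification in combinatorial group theory*, Springer, 1992.

[BW83] A. Björner, J. W. Walker, A homotopy complementation formula for partially ordered sets, *European J. Combin.* 4 (1983).

[Ca23] T. Campion, An $(\infty,n)$-categorical pasting theorem, arXiv:2311.00200.

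[CKM] T. Campion, K. Kapulkin, Y. Maehara, A cubical model for $(\infty,n)$-categories, *Geom. Topol.* 29 (2025).

[CLS] P.-L. Curien, M. Livernet, G. Saadia, Rigidification of cubical quasi-categories, arXiv:2211.13679.

[DKLS] B. Doherty, K. Kapulkin, Z. Lindsey, C. Sattler, Cubical models of $(\infty,1)$-categories, *Mem. Amer. Math. Soc.* 297 (2024).

[DKM] B. Doherty, K. Kapulkin, Y. Maehara, Equivalence of cubical and simplicial approaches to $(\infty,n)$-categories, *Adv. Math.* 416 (2023).

[Do22] B. Doherty, Cubical models of higher categories without connections, arXiv:2207.03636.

[DS11] D. Dugger, D. Spivak, Rigidification of quasi-categories, *Algebr. Geom. Topol.* 11 (2011).

[Fo98] R. Forman, Morse theory for cell complexes, *Adv. Math.* 134 (1998).

[GH15] D. Gepner, R. Haugseng, Enriched ∞-categories via non-symmetric ∞-operads, *Adv. Math.* 279 (2015).

[Go23] Z. Goldthorpe, Homotopy theories of $(\infty,\infty)$-categories as universal fixed points with respect to enrichment, arXiv:2307.00442.

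[Ha15] R. Haugseng, Rectification of enriched ∞-categories, *Algebr. Geom. Topol.* 15 (2015).

[KV91] M. Kapranov, V. Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders, *Cahiers Topologie Géom. Différentielle Catég.* 32 (1991).

[Lo23] F. Loubaton, *Theory and models of $(\infty,\omega)$-categories*, arXiv:2307.11931; see also arXiv:2207.08504.

[Lu09a] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.

[Lu09b] J. Lurie, $(\infty,2)$-categories and the Goodwillie calculus I, arXiv:0905.0462.

[Ma23] Y. Maehara, Orientals as free weak ω-categories, *J. Pure Appl. Algebra* 227 (2023).

[Mo20] S. Moss, Another approach to the Kan–Quillen model structure, *J. Homotopy Relat. Struct.* 15 (2020).

[MRR24] L. Moser, N. Rasekh, M. Rovelli, A homotopy coherent nerve for $(\infty,n)$-categories, *J. Pure Appl. Algebra* 228 (2024).

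[OR20] V. Ozornova, M. Rovelli, Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces, *Algebr. Geom. Topol.* 20 (2020).

[OR22] V. Ozornova, M. Rovelli, A Quillen adjunction between globular and complicial approaches to $(\infty,n)$-categories, arXiv:2206.02689.

[ORW26a] V. Ozornova, M. Rovelli, T. Walde, About the contractibility of the walking coinductive equivalence, arXiv:2608.28355.

[ORW26b] V. Ozornova, M. Rovelli, T. Walde, Models of $n$-dimensional categories as $n\to\infty$, arXiv:2610.38698.

[Re01] C. Rezk, A model for the homotopy theory of homotopy theory, *Trans. Amer. Math. Soc.* 353 (2001).

[RR15] G. Raptis, J. Rosický, The accessibility rank of weak equivalences, *Theory Appl. Categ.* 30 (2015).

[St04] R. Steiner, Omega-categories and chain complexes, *Homology Homotopy Appl.* 6 (2004).

[Ve07] D. Verity, Weak complicial sets II: nerves of complicial Gray-categories, *Contemp. Math.* 431 (2007).

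[Ve08a] D. Verity, Complicial sets characterising the simplicial nerves of strict ω-categories, *Mem. Amer. Math. Soc.* 193 (2008).

[Ve08b] D. Verity, Weak complicial sets I: basic homotopy theory, *Adv. Math.* 219 (2008).
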